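# Short proofs for Daugavet- and delta-points in spaces with a 1-unconditional basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima, Martiny and Troyanski proved that a subsymmetric basis excludes delta-points. They also proved that a space with a 1-unconditional basis can have delta-points without Daugavet-points, and that another such space has a weakly dense set of Daugavet-points in its unit ball. All three proofs rest on a theory of minimal norming sets. We give short, self-contained proofs of the three theorems, for the same spaces, without that theory.

## 1. Introduction

All spaces are real and all bases are normalized. For a Banach space $V$, a point $x\in S_V$ and $\varepsilon>0$, put
$$\Delta_\varepsilon(x)=\{y\in B_V:\|x-y\|\ge 2-\varepsilon\}.$$
Following [2], $x$ is a *delta-point* if $x\in\overline{\operatorname{conv}}\,\Delta_\varepsilon(x)$ for all $\varepsilon>0$. It is a *Daugavet-point* if $B_V=\overline{\operatorname{conv}}\,\Delta_\varepsilon(x)$ for all $\varepsilon>0$. As in [1], a basis $(e_i)$ is *subsymmetric* if
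$$\Big\|\sum_i\theta_ia_ie_{k_i}\Big\|=\Big\|\sum_ia_ie_i\Big\|$$
for all signs $\theta_i$ and all $k_1<k_2<\cdots$.

We prove the main results of [1], namely Theorems 2.17, 3.1, 4.4 and 4.7 in the arXiv numbering.

**Theorem A.** *A Banach space with a subsymmetric basis has no delta-points.*

**Theorem B.** *The modified binary tree space $X$ has a 1-unconditional basis, and its Daugavet-points are weakly dense in $B_X$.*

**Theorem C.** *The binary tree space $Y$ has a 1-unconditional basis and a delta-point, but no Daugavet-points. The space $X$ also has a delta-point that is not a Daugavet-point.*

The spaces $X$ and $Y$ are defined in Sections 3 and 4. They are the spaces $X_{\mathfrak M}$ and $X_{\mathfrak B}$ of [1].

### Previous work

To my knowledge, the proofs in [1] are the simplest previously available for these statements. They use the family $M(x)$ of minimal sets of coordinates on which $x$ has full norm. One proves that such sets exist, controls their initial segments, and shows by compactness that certain derived families are finite [1, Lemmas 2.7, 2.8, 2.10, 2.11].

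Later work gives related results.

- The criterion for non-delta-points in [3, Theorem 2.3] is deduced from the lemmas of [1].
- In [4], delta-points are excluded for shrinking, and for monotone boundedly complete, $k$-unconditional bases with $k<2$. This does not contain Theorem A, since a space with a symmetric basis can contain both $c_0$ and $\ell_1$.
- The renormings in [5] produce Daugavet-points in spaces with an unconditional basis, without requiring the new norm to be 1-unconditional.
- Lõo and Perreau [7] study both tree spaces. Among other things, they prove that the points of weak-to-norm continuity are weakly dense in their unit balls.

### What is new

The contribution is the simplification of the proofs.

1. **Theorem A.** Let $s$ be the last index at which $|x_i|$ is maximal. A norming functional that vanishes at $e_s$ must vanish at every later basis vector. This reduces the problem to subsets of $\{1,\dots,s\}$, so none of the existence, finiteness or compactness arguments for $M(x)$ is needed.
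2. **Theorem B.** The three-term identity (3) below replaces the node-by-node decomposition of [1, Lemma 4.1]. It leads directly to Daugavet-points. The characterization [1, Theorem 4.2], with its case analysis and descent on minimal norming sets, is not needed, and we do not reprove it.
3. **Theorem C.** Both delta-points are obtained as linear images of one Daugavet-point of $X$, so they need no separate slice arguments.

Several ingredients come from [1]: the spaces and the examples of points in them, estimate (1), the index $s$ and the idea of exchanging it with a later one, summing functionals to define a slice, the perturbations $z\pm e_s$, and Lemma 4 with its application to antichains. Everything we use from [1] is proved here.

### An estimate

In a space $V$ with a 1-unconditional basis, write $x=\sum x_ie_i$ and $P_Ex=\sum_{i\in E}x_ie_i$. Decreasing the moduli of the coordinates does not increase the norm. Sign changes are surjective linear isometries, so when excluding delta- or Daugavet-points we may assume $x\ge0$.

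Let $0\le x\in S_V$ and $y\in B_V$, and suppose that $y_i\ge x_i/2$ for all $i\in E$. Then $|y-\frac12P_Ex|\le|y|$ coordinatewise. Since $x-y=\frac12x+\frac12(x-P_Ex)-(y-\frac12P_Ex)$, we get
$$\|x-y\|\le\tfrac32+\tfrac12\|x-P_Ex\|.\tag{1}$$

## 2. Proof of Theorem A

Let $V$ have a subsymmetric basis and let $0\le x\in S_V$. Since $x_i\to0$, there is a last index $s$ at which $x_i$ is maximal. Thus $x_s>x_j$ for all $j>s$.

**Claim.** *Let $f\in B_{V^*}$ be positive, with $f(x)=1$ and $f(e_s)=0$. Then $f(e_j)=0$ for all $j>s$.*

Otherwise, let $j>s$ be the first index with $f(e_j)>0$, and put
$$x'=\sum_{i<s}x_ie_i+x_se_j+\sum_{i>j}x_ie_i.$$
Subsymmetry gives $\|x'\|=\|x-P_{\{s+1,\dots,j\}}x\|\le1$. But $f(x')=1+(x_s-x_j)f(e_j)>1$. This contradiction proves the claim.

Consider the finite, possibly empty, family
$$\mathcal E=\{E\subseteq\{1,\dots,s\}: s\in E,\ \|x-P_Ex\|=1\}.$$
For each $E\in\mathcal E$ there is a positive $f_E\in B_{V^*}$ with $f_E(x)=1$ and $f_E(e_i)=0$ for $i\in E$. Indeed, take $f\in B_{V^*}$ with $f(x-P_Ex)=1$, and let $f_E=f\circ P_A$, where $A=\{i\notin E:f(e_i)>0\}$. By the claim, $f_E$ depends only on the coordinates in $\{1,\dots,s\}\setminus E$.

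Define a continuous affine function by
$$\psi(y)=y_s-2\sum_{E\in\mathcal E}\big(1-f_E(y)\big).$$
Then $\psi(x)=x_s$. Suppose that $y\in B_V$ and $\psi(y)>x_s/2$. Each term of the sum is nonnegative and $y_s\le1$, so
$$y_s>x_s/2\qquad\text{and}\qquad f_E(y)>1/2\quad\text{for all }E\in\mathcal E.$$
Hence $F=\{i\le s:y_i>x_i/2\}$ contains $s$. It does not belong to $\mathcal E$, since otherwise $f_F(y)\le f_F(x)/2=1/2$. Therefore $\|x-P_Fx\|<1$.

There are only finitely many possible sets $F$, so (1) bounds $\|x-y\|$ by a constant smaller than $2$ that does not depend on $y$. For small $\varepsilon$, the set $\Delta_\varepsilon(x)$ thus lies in the closed convex set $\{\psi\le x_s/2\}$, which does not contain $x$. So $x$ is not a delta-point. ∎

## 3. Proof of Theorem B

Let $T$ be the set of nonempty finite words in $0$ and $1$. Write $|t|$ for the length, or *level*, of $t$, and $s\preceq t$ if $s$ is an initial segment of $t$. A *branch* is the set of nonempty finite initial segments of an infinite word. A *fork* is a set
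$$\{s\in T:s\preceq t\}\cup\{t0,t1\},\qquad t\in T\cup\{\emptyset\},$$
and $t0,t1$ are its *tips*. Let $X$ be the completion of $c_{00}(T)$ under
$$\|x\|=\sup_{A\text{ a fork}}\ \sum_{t\in A}|x_t|.$$
The unit vectors form a 1-unconditional basis, and by density the formula holds on all of $X$. This is the norm of [1]: forks are among the "$\lambda$-segments" used there, and every $\lambda$-segment and every finite subset of a branch lies in a fork. We also use
$$\|x\|_{\rm br}=\sup_{\beta\text{ a branch}}\ \sum_{t\in\beta}|x_t|\le\|x\|.$$

Call $x\in B_X$ *full* if $\sum_{t\in\beta}|x_t|=1$ for every branch $\beta$. We show that full points are Daugavet-points and that they are weakly dense in $B_X$.

Write a vector $x$ as $(a,b,u,v)$, where $a=x_0$, $b=x_1$, $u_t=x_{0t}$ and $v_t=x_{1t}$. Sorting the forks according to whether $t$ is empty, starts with $0$ or starts with $1$ gives
$$\|(a,b,u,v)\|=\max\{|a|+|b|,\ |a|+\|u\|,\ |b|+\|v\|\}.\tag{2}$$
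The *depth* of a finitely supported vector is the least $m\ge0$ such that the vector vanishes on all levels greater than $m$.

**Lemma 1.** *Let $Z$ be the set of finitely supported vectors in $B_X$ that vanish on some branch. Every finitely supported $y\in B_X$ belongs to $\operatorname{conv}Z$.*

*Proof.* We use induction on the depth. Depth $0$ means $y=0\in Z$. Otherwise, by (2),
$$y=\big(a,\ b,\ (1-|a|)u,\ (1-|b|)v\big),$$
where $|a|+|b|\le1$ and $u,v\in B_X$ have smaller depth. By induction, $(u,v)\in\operatorname{conv}Z\times\operatorname{conv}Z=\operatorname{conv}(Z\times Z)$. Since $y$ depends affinely on $(u,v)$, we may assume $u,v\in Z$. Now
$$y=|a|\,(\operatorname{sgn}a,0,0,v)+|b|\,(0,\operatorname{sgn}b,u,0)+(1-|a|-|b|)\,(0,0,u,v).\tag{3}$$
The three vectors lie in $B_X$ by (2). The first vanishes on the branch that starts with $1$ and then follows a branch on which $v$ vanishes. The other two vanish on the branch that starts with $0$ and then follows one on which $u$ vanishes. So all three lie in $Z$. ∎

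**Proposition 2.** *If $x$ is full and $\varepsilon>0$, then*
$$B_X=\overline{\operatorname{conv}}\,\{y\in B_X:\|x-y\|_{\rm br}\ge2-\varepsilon\}.$$
*In particular, $x$ is a Daugavet-point.*

*Proof.* Let $z\in Z$ vanish on the branch $\beta$. Choose $s\in\beta$ such that $|s|$ exceeds the depth of $z$ and $|x_s|\le\varepsilon/2$. A fork containing $s$ consists of predecessors of $s$, which lie in $\beta$, and nodes of level at least $|s|$. So $z$ vanishes on every such fork, and therefore $z\pm e_s\in B_X$. Summing over $\beta$ gives
$$\|x-(z\pm e_s)\|_{\rm br}\ge(1-|x_s|)+|x_s\mp1|\ge2-\varepsilon.$$
Thus $z$ is the midpoint of two members of the set in the statement. Lemma 1 and the density of the finitely supported vectors in $B_X$ finish the proof. ∎

**Proposition 3.** *The full points are weakly dense in $B_X$.*

*Proof.* Let $y\in B_X$ be finitely supported, of depth $m$. Let $f_1,\dots,f_r\in X^*$ and $\varepsilon>0$. It suffices to find a full $x$ with $|f_i(x-y)|<\varepsilon$ for all $i$. Put
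$$\mu_t=1-\sum_{s\in T,\ s\preceq t}|y_s|\in[0,1],\qquad w_k=\sum_{|t|=k}\mu_te_t\quad(k>m).$$
Since $\|w_k\|\le2$, the Bolzano–Weierstrass theorem gives $m<k_1<k_2<\cdots$ such that $|f_i(w_{k_1}-w_{k_n})|<\varepsilon$ for all $i$ and $n$. Set
$$x=y+\sum_{n\ge2}2^{-n}(w_{k_1}-w_{k_n})=y+\tfrac12w_{k_1}-\sum_{n\ge2}2^{-n}w_{k_n}.$$
Then $|f_i(x-y)|<\varepsilon$ for all $i$.

Fix a word $t$ of length $m$. On the proper extensions of $t$, the vector $|x|$ equals $2^{-n}\mu_t$ at level $k_n$ and vanishes at all other levels. So the sum of $|x|$ over any branch extending $t$ is $(1-\mu_t)+\mu_t=1$.

It remains to check that the sum of $|x|$ over each fork is at most $1$. If the tips have level at most $m$, then $x=y$ on the fork. If the tips have level $k_n$ and extend $t$, the sum is
$$(1-\mu_t)+\mu_t\Big(\sum_{j=1}^{n-1}2^{-j}+2\cdot2^{-n}\Big)=1.$$
In all other cases $x$ vanishes at the tips, and the rest of the fork lies in a branch. Hence $x$ is full. ∎

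Propositions 2 and 3 prove Theorem B.

## 4. Proof of Theorem C

The space $Y$ is obtained by restoring the root and using only branches. It is the completion of $c_{00}(T\cup\{\emptyset\})$ under
$$\|x\|_Y=|x_\emptyset|+\big\|x|_T\big\|_{\rm br}.$$
Its unit vectors form a 1-unconditional basis. When working in $Y$, we include the root in every branch.

### The delta-points

Let
$$g=\sum_{n\ge1}2^{-n}\sum_{|t|=n}e_t\in X.$$
Its sum over every branch and every fork is $1$, so $g$ is full.

Suppose that $L:X\to V$ is linear and
$$\|y\|_{\rm br}\le\|Ly\|\le\|y\|\qquad(y\in X).\tag{4}$$
Then $\|Lg\|=1$, and $L$ maps $\{y\in B_X:\|g-y\|_{\rm br}\ge2-\varepsilon\}$ into $\Delta_\varepsilon(Lg)$. By Proposition 2, $Lg$ is a delta-point.

The inclusion $X\to Y$ satisfies (4), so $g$ is a delta-point of $Y$.

The operator $L:X\to X$ given by $L(a,b,u,v)=(a,0,u,(b,0,v,0))$ also satisfies (4), because (2) gives
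$$\|L(a,b,u,v)\|=\max\{|a|+\|u\|,\ |b|+\|v\|\}.$$
So $h=Lg$ is a delta-point of $X$.

### Excluding Daugavet-points

**Lemma 4** ([1, Lemma 3.2]). *Let $V$ have a 1-unconditional basis and let $0\le x\in S_V$. Suppose that $E$ is finite, $\sum_{i\in E}e_i\in B_V$ and $\|x-P_Ex\|<1$. Then $x$ is not a Daugavet-point.*

*Proof.* For small $\varepsilon$, estimate (1) shows that every $y\in\Delta_\varepsilon(x)$ has $y_i<x_i/2\le1/2$ for some $i\in E$. Hence $\sum_{i\in E}y_i\le|E|-\frac12$ on $\overline{\operatorname{conv}}\,\Delta_\varepsilon(x)$. This inequality fails at $\sum_{i\in E}e_i$. ∎

For $h$, take $E=\{0,10\}$ and note that $g=(\frac12,\frac12,\frac g2,\frac g2)$. The vector $e_0+e_{10}=L(1,1,0,0)$ has norm $1$, and $h-P_Eh=L(0,0,\frac g2,\frac g2)$ has norm $\frac12$. So $h$ is not a Daugavet-point of $X$.

Finally, let $0\le x\in S_Y$. Choose $n$ so that the part of $x$ on levels greater than $n$ has norm at most $\frac12$. Let $E$ be the set of $\preceq$-minimal elements of $\{t:|t|\le n,\ x_t>0\}$. This is a nonempty finite antichain, so $\|\sum_{t\in E}e_t\|_Y=1$.

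On a branch that meets $E$, the sum of $x-P_Ex$ is at most $1-\min_{t\in E}x_t$. On a branch that misses $E$, the vector $x$ vanishes up to level $n$, so the sum is at most $\frac12$. Thus $\|x-P_Ex\|_Y<1$, and by Lemma 4, $x$ is not a Daugavet-point. ∎

## 5. Two remarks

**Points of continuity.** The full points form the set called $D_B$ in [1]. They are points of weak-to-norm continuity of $B_X$ by [1, Proposition 4.9]. Proposition 3 is therefore a form of the density theorem of Lõo and Perreau [7], and I claim no priority for it. Its role here is to make Proposition 2 sufficient for Theorem B. The approximants constructed in [1] need not be full, and they are handled there through the characterization of all Daugavet-points.

**A shortcut for the existence statement.** If one only wants some space with a 1-unconditional basis and weakly dense Daugavet-points in its ball, Proposition 3 can be omitted by passing to $c_0(X)$. In any sum $X\oplus_\infty W$ we have $\Delta_\varepsilon(g)\times B_W\subseteq\Delta_\varepsilon((g,w))$ for $w\in B_W$, so $(g,w)$ is a Daugavet-point. This stability is known; see [6], and [8] for a related use of $c_0$-sums. Hence, for $y_1,\dots,y_m\in B_X$, the vectors
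$$(y_1,\dots,y_m,0,\dots,0,g,0,\dots)$$
are Daugavet-points of $c_0(X)$. They converge weakly to $(y_1,\dots,y_m,0,\dots)$ as $g$ moves to the right, and these limits are norm dense in the unit ball.
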